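\documentclass[a4paper,10pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathcal C}
\newcommand{\M}{\mathcal M}
\newcommand{\G}{\mathcal G}
\newcommand{\HH}{\mathcal H}
\newcommand{\R}{\mathbb R}
\newcommand{\id}{\mathrm{id}}
\newcommand{\play}{\mathrm P}
\newcommand{\br}{\mathrm B}
\newcommand{\lens}{\mathbf{Lens}}
\newcommand{\game}{\mathbf{Game}}
\newcommand{\kl}{\mathbf{Kl}}

\title{Bayesian open games from diagrams with a hole}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bolt, Hedges and Zahn showed that open games over any symmetric monoidal category, and Bayesian open games in particular, form a symmetric monoidal category. This paper gives a short proof. The best-response relation of a composite game can be read off its string diagram: each box responds to the diagram with that box left as a hole. The two sides of every monoidal axiom have the same diagram, so all the axioms follow together. The same formula recovers the best responses of games in Bayesian and extensive form.
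\end{abstract}

\section{Introduction}

Compositional game theory \cite{ghwz} builds large games from small ones by sequential and simultaneous play. Bolt, Hedges and Zahn \cite{bhz} extended it to chance moves, randomised choices and incomplete information. Their main theorem says that, for a symmetric monoidal category $\C$, open games over $\C$ form a symmetric monoidal category $\game_\C$. Bayesian open games are the case where $\C$ consists of sets and stochastic maps.

The difficulty lies in best response. A composite game hands each of its components a \emph{local context}, and different bracketings of a composite compute these contexts differently. Two ways of showing that the results agree are in the literature.

\begin{enumerate}
\item One can check the axioms in turn. In \cite[Sections 3.10--3.11]{bhz} there is one calculation for associativity, there are four commuting squares for the interchange law, and there is a further argument for each component of each naturality law. Hedges \cite{semantics} axiomatises contexts, and refers to the original proof for the verification.
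\item One can divide the checks between layers of structure. Atkey et al.\ \cite{atkey} assemble open games from arrows, bimodules, costrengths and gradings, each with its own laws. This covers many variants of open games, and the best-response variant uses the graded version of the theory.
\end{enumerate}

In this paper we calculate with no individual axiom and introduce no further categorical structure. The proof consists of one lemma about cutting a diagram (Lemma~\ref{cut}) and one induction (Theorem~\ref{formula}). It gives the theorem of \cite{bhz} in full, with the same games, contexts and equivalence relation. The only result we import is the soundness of ordinary string diagrams, on which the proof in \cite{bhz} also relies. We include a proof that coend lenses are symmetric monoidal, which is stated there without proof.

\subsection{Technical introduction}

Draw a composite game as a string diagram, fix a strategy in every box, and close the diagram with a context. Erasing the label of one box leaves a closed diagram with a hole. To turn it into a context, we cut it into a part before the hole and a part after. Boxes running alongside the hole may go on either side, so there are many cuts. However, there is an \emph{earliest} cut, and every other cut is obtained from it by one use of the coend relation.

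Each box therefore has a canonical context. Every step in the recursive definition of best response merely absorbs some boxes into their surroundings, which does not change the canonical contexts of the others. So best response depends only on the diagram.

The picture of a lens as a diagram with a hole is due to earlier authors. Riley \cite[Section 2]{riley} remarks that the position of the cut is immaterial, and Lemma~\ref{cut} is a precise form of his remark. Such diagrams are studied further in \cite{roman,combs,earnshaw}, and \cite{bhz} uses them to draw local contexts in each of its separate checks. That the base category need not be a category of lenses is also known \cite{semantics,atkey}. Our contribution is to prove a formula for an \emph{arbitrary} composite before any axiom is available, and to deduce the axioms from it. This reverses the usual order, in which the monoidal structure of games is established first and then justifies their diagrams \cite{ghwz,coherence}.

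\section{Diagrams with a hole}

This section contains no game theory. We fix a symmetric monoidal category $\M$, recall its string diagrams, and show that a diagram with a hole determines a lens. Quotients are formed in a universe large enough to contain $\M$, so we need no hypothesis on the existence of coends.

\subsection{String diagrams}

A \emph{diagram} is a finite acyclic network of boxes and directed wires. Each box has ordered input and output ports, and the diagram has ordered boundary inputs and outputs. A wire runs from a boundary input or an output port to an input port or a boundary output, and each of these meets exactly one wire. Wires are labelled by objects, and a list of wires stands for the tensor product of its labels. Isomorphic networks are identified. We write $\circ$ for plugging diagrams together and $\otimes$ for placing them side by side. Brackets and unit objects in lists are suppressed, as Mac Lane's coherence theorem allows \cite{maclane}.

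\begin{theorem}[{Soundness of string diagrams \cite[Chapter 2]{js}; see also \cite{selinger}}]\label{sound}
A diagram $\Gamma$ whose boxes are labelled by morphisms of $\M$ of matching types has a value $|\Gamma|$ in $\M$. The value of a single box is its label, the value of a diagram without boxes is the corresponding structural isomorphism, and $|-|$ preserves $\circ$ and $\otimes$. Replacing a box by a diagram with the same value leaves $|\Gamma|$ unchanged.
\end{theorem}

We apply this theorem only to categories already known to be symmetric monoidal, and never to games.

\begin{definition}[Expression]
An \emph{expression} is a term built with $\circ$ and $\otimes$ from generators, identities, and the structural maps $\alpha,\lambda,\rho,s$ and their inverses. Its types are formal tensor words, which must match at each composition. Its \emph{diagram} has one box for each occurrence of a generator. Identities and structural maps are drawn as bare wires.
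\end{definition}

\begin{lemma}\label{axioms}
Each axiom of a symmetric monoidal category equates two expressions with the same diagram.
\end{lemma}

\begin{proof}
The axioms are the category laws, functoriality of $\otimes$, naturality and invertibility of the structural maps, the pentagon, triangle and hexagon, and $s\circ s=\id$. In each, every generator has one input wire and one output wire and occurs once on each side. On both sides a given boundary input passes through the same generators in the same order and reaches the same boundary output.
\end{proof}

\subsection{Cutting a diagram}

\begin{definition}[Coend lens]
A \emph{lens} $(X,S)\to(Y,R)$ over $\M$ is a class $[v,u]$ of pairs $v:X\to A\otimes Y$ and $u:A\otimes R\to S$, where the \emph{bound type} $A$ is arbitrary. The equivalence relation is generated by \emph{sliding} a morphism $m$ between bound types:
\[ [(m\otimes Y)\circ v,\ u]=[v,\ u\circ(m\otimes R)]. \]
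\end{definition}

\begin{definition}[Cut]
Let $\Gamma:X\to S$ be a diagram in which every box is labelled except for one box $h:Y\to R$, the \emph{hole}. A \emph{cut} is a factorisation of diagrams
\[ \Gamma=\Gamma^+\circ(\id_A\otimes h)\circ\Gamma^-, \]
where $A$ is a list of wires.
\end{definition}

\begin{lemma}[Cut lemma]\label{cut}
Cuts exist, and all cuts give the same lens
\[ \langle\Gamma\rangle_h:=\big[\,|\Gamma^-|,\ |\Gamma^+|\,\big]:(X,S)\to(Y,R). \]
This lens is unchanged when a labelled box is replaced by a diagram with the same value.
\end{lemma}

\begin{proof}
Call a box \emph{early} if a directed path leads from it to $h$. By acyclicity $h$ is not early. Every wire into $h$ or into an early box starts at an early box or a boundary input. Hence there is a cut in which $\Gamma_0^-$ contains exactly the early boxes. Its list $A_0$ consists of the other wires that start at an early box or a boundary input.

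In any cut, $\Gamma^-$ contains all the early boxes. Its other boxes send no wire to $h$ or to an early box, since they would then be early themselves. Together with any passing wires, they therefore form a diagram $M:A_0\to A$ such that
\[ \Gamma^-=(M\otimes\id_Y)\circ\Gamma_0^-,\qquad \Gamma_0^+=\Gamma^+\circ(M\otimes\id_R). \]
Sliding $|M|$ shows that the two cuts give the same lens.

Finally, a labelled box lies in $\Gamma^-$ or in $\Gamma^+$. Replacing it there gives a cut of the new diagram whose two parts have the same values as before.
\end{proof}

\subsection{The category of lenses}

The definition of $\game_\C$ presupposes the monoidal category $\lens_\C$ of lenses over $\C$ \cite{pastro,riley}. Its objects are pairs, tensored componentwise. For lenses with bound types $A$ and $A'$, put
\begin{align*}
[v',u']\circ[v,u]&=[(A\otimes v')\circ v,\ u\circ(A\otimes u')],\\
[v,u]\otimes[v',u']&=[(A\otimes s\otimes Y')\circ(v\otimes v'),\ (u\otimes u')\circ(A\otimes s\otimes R')].
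\end{align*}
Both are well defined, because a slide along $A$ or $A'$ becomes a slide along $A\otimes A'$. Identities and structural maps have bound type $I$. They use the corresponding map of $\C$ forwards and its inverse backwards.

\begin{proposition}[\cite{riley}]\label{lenses}
For any symmetric monoidal category $\C$, these data make $\lens_\C$ a symmetric monoidal category.
\end{proposition}

\begin{proof}
Take an expression in lenses $[v_i,u_i]$ with bound types $A_i$, and \emph{unfold} its diagram into two diagrams in $\C$. The first is a copy with $v_i$ in box $i$ and an extra boundary output $A_i$ for each box. The second is a copy with all wires reversed, with $u_i$ in box $i$ and an extra boundary input $A_i$ for each box. The two displayed formulas plug together and juxtapose these unfoldings. So, by induction, their values represent the lens that the expression denotes. The unfoldings depend only on the diagram and on the order in which the $A_i$ are listed, and changing that order is a slide. Now apply Lemma~\ref{axioms}.
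\end{proof}

\section{General open games}

We now recall the definitions of \cite[Sections 3.5--3.9]{bhz} and prove the main theorem. Nothing here depends on plays being lenses, so we let them be morphisms of an arbitrary symmetric monoidal category $\M$. The setting of \cite{bhz} is $\M=\lens_\C$.

\subsection{Games and their composites}

\begin{definition}[Open game]
A \emph{context} of type $(\Phi,\Psi)$ is a lens $(I,I)\to(\Phi,\Psi)$ over $\M$. It is thus a class $[p,k]$ with $p:I\to\Theta\otimes\Phi$ and $k:\Theta\otimes\Psi\to I$. An \emph{open game} $\G:\Phi\to\Psi$ has
\begin{enumerate}
\item a set $\Sigma_\G$ of strategy profiles;
\item a play $\play_\G(\sigma):\Phi\to\Psi$ in $\M$ for each $\sigma\in\Sigma_\G$;
\item a best-response relation $\br_\G(c)\subseteq\Sigma_\G\times\Sigma_\G$ for each context $c$ of type $(\Phi,\Psi)$.
\end{enumerate}
An \emph{isomorphism} of games is a bijection of profiles that preserves plays, and preserves and reflects each best-response relation.
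\end{definition}

A morphism $f$ of $\M$ gives a \emph{computation}. This is the game with one profile, which plays $f$ and is a best response to itself in every context. The identities and structural maps for games are the computations given by those of $\M$.

\begin{definition}[Sequential and tensor composition]\label{composites}
Both composites of $\G$ and $\HH$ have profiles $\Sigma_\G\times\Sigma_\HH$. Write $f=\play_\G(\sigma)$ and $g=\play_\HH(\tau)$. In both, $(\sigma',\tau')$ is a best response to $(\sigma,\tau)$ in the context $[p,k]$ when
\[ (\sigma,\sigma')\in\br_\G(c_\G)\quad\text{and}\quad(\tau,\tau')\in\br_\HH(c_\HH), \]
for the following \emph{local contexts}.
\begin{enumerate}
\item For $\G:\Phi\to\Psi$ and $\HH:\Psi\to\Xi$, the game $\HH\circ\G$ plays $g\circ f$, and
\[ c_\G=[p,\ k\circ(\Theta\otimes g)],\qquad c_\HH=[(\Theta\otimes f)\circ p,\ k]. \]
\item For $\G:\Phi\to\Psi$ and $\HH:\Phi'\to\Psi'$, the game $\G\otimes\HH$ plays $f\otimes g$, and
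\begin{align*}
c_\G&=[(\Theta\otimes s_{\Phi,\Psi'})\circ(\Theta\otimes\Phi\otimes g)\circ p,\ k\circ(\Theta\otimes s_{\Psi',\Psi})],\\
c_\HH&=[(\Theta\otimes f\otimes\Phi')\circ p,\ k],
\end{align*}
with bound types $\Theta\otimes\Psi'$ and $\Theta\otimes\Psi$ respectively.
\end{enumerate}
\end{definition}

A slide along $\Theta$ is still a slide in each local context, so these are well defined. All four formulas have the same shape: \emph{each is a cut, at one factor, of the closed diagram formed by $p$, the two factors and $k$.}

\subsection{Best response in a diagram}

Let $E$ be an expression whose generators, counted by occurrence, are open games $\G_1,\dots,\G_n$. Let $\Gamma$ be its diagram. We identify the profiles of $E$ with $\prod_i\Sigma_{\G_i}$ by reordering, rebracketing and dropping singleton factors. For a profile $\sigma$, let $\Gamma(\sigma)$ be $\Gamma$ with box $i$ labelled by $\play_{\G_i}(\sigma_i)$.

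\begin{theorem}[Diagram formula]\label{formula}
We have $\play_E(\sigma)=|\Gamma(\sigma)|$. For every list of wires $\Theta$ and all $p$ and $k$ of the appropriate types,
\[ (\sigma,\sigma')\in\br_E([p,k])\iff(\sigma_i,\sigma'_i)\in\br_{\G_i}(c_i)\text{ for all }i, \]
where $c_i=\langle\, k\circ(\id_\Theta\otimes\Gamma(\sigma))\circ p\,\rangle_i$ is obtained by drawing $p$ and $k$ as boxes and making box $i$ the hole.
\end{theorem}

\begin{proof}
The statement about plays holds because $|-|$ preserves $\circ$ and $\otimes$. For best response we use induction on $E$. If $E$ is an identity or a structural map, then $n=0$ and both sides are true. If $E=\G_1$, the closed diagram is already presented as a cut, so $c_1=[p,k]$.

Otherwise $E$ is a sequential or tensor composite of expressions $E_1$ and $E_2$, with diagrams $\Gamma_1$ and $\Gamma_2$. The left side is then the conjunction of the best-response conditions for $E_1$ and $E_2$ in their local contexts $[p_1,k_1]$ and $[p_2,k_2]$. Fix $j\in\{1,2\}$. By Definition~\ref{composites}, $p_j$ and $k_j$ are the values of diagrams built from $p$, $k$, bare wires and the labelled diagram of the other factor. Substituting these diagrams for the boxes $p_j$ and $k_j$ turns
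\[ k_j\circ(\id\otimes\Gamma_j(\sigma))\circ p_j\qquad\text{into}\qquad k\circ(\id_\Theta\otimes\Gamma(\sigma))\circ p. \]
By Lemma~\ref{cut}, these two closed diagrams give the same context at every box of $\Gamma_j$. By the inductive hypothesis, the condition for $E_j$ therefore says that $(\sigma_i,\sigma_i')\in\br_{\G_i}(c_i)$ for every box $i$ of $\Gamma_j$. Each box of $\Gamma$ belongs to $\Gamma_1$ or to $\Gamma_2$, so we are done.
\end{proof}

\subsection{The symmetric monoidal category of open games}

\begin{theorem}\label{main}
For any symmetric monoidal category $\M$, isomorphism classes of open games with plays in $\M$ form a symmetric monoidal category. In particular, $\game_\C$ is symmetric monoidal for every symmetric monoidal category $\C$.
\end{theorem}

\begin{proof}
Both compositions respect isomorphism, by taking the product of the two bijections. Theorem~\ref{formula} describes the profiles, plays and best responses of an expression in terms of its diagram alone. So expressions with the same diagram denote isomorphic games, and all the axioms hold by Lemma~\ref{axioms}. For $\game_\C$, take $\M=\lens_\C$ using Proposition~\ref{lenses}.
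\end{proof}

\begin{example}[Interchange]
To see the argument at work, let $\HH,\G',\HH'$ play $g,f',g'$. In both $(\HH\circ\G)\otimes(\HH'\circ\G')$ and $(\HH\otimes\HH')\circ(\G\otimes\G')$, the context of $\G$ is
\begin{center}
\begin{tikzpicture}[b/.style={draw,fill=white,minimum size=6mm}]
\foreach \y in {0,0.8,1.6} {\draw (0,\y) -- (6,\y);}
\node[b,minimum height=22mm] at (0,0.8) {$p$};
\node[b,minimum height=22mm] at (6,0.8) {$k$};
\node[above] at (3,1.6) {$\Theta$};
\node[b,dashed] at (2,0.8) {};
\node[b] at (4,0.8) {$g$};
\node[b] at (2,0) {$f'$};
\node[b] at (4,0) {$g'$};
\end{tikzpicture}
\end{center}
The first expression cuts the bottom wire after $g'$, and the second cuts it before $g'$.
\end{example}

\section{Bayesian open games}

The proof of the main theorem is complete. In this section we show that the diagram formula also replaces the separate inductions by which \cite[Section 4]{bhz} compares open games with classical games.

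\subsection{Bayesian agents}

Let $D(X)$ be the set of finitely supported distributions on $X$. Let $\kl(D)$ be the symmetric monoidal category of sets and stochastic maps $X\to D(Y)$, with the independent product as tensor. \emph{Bayesian open games} are the morphisms of $\game_{\kl(D)}$.

Consider a context $c=[p,k]$ for a game $(X,1)\to(Y,\R)$, with bound type $(\Theta,\Theta')$. Running the forward part of $p$ and discarding its bound type gives a prior $\bar p\in D(\Theta\times X)$. Running both parts of $k$ and discarding $\Theta'$ gives a payoff map $\bar k:\Theta\times Y\to D(\R)$. Put
\[ \mu_c(x)=\sum_\theta\bar p(\theta,x),\qquad w_c(x,y)=\sum_\theta\bar p(\theta,x)\,\mathbb E[\bar k(\theta,y)]. \]
Sliding a lens moves its forward part between $\bar p$ and $\bar k$, while its backward part is discarded. Hence $\mu_c$ and $w_c$ depend only on $c$.

\begin{definition}[Bayesian agent]
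The \emph{agent} $(X,1)\to(Y,\R)$ has strategies $\sigma:X\to D(Y)$. It plays $\sigma$ forwards and discards its payoff. A strategy $\sigma'$ is a best response in $c$, to any strategy, when for each $x$ with $\mu_c(x)>0$ the distribution $\sigma'(x)$ maximises the posterior expected payoff $\sum_y\sigma'(x)(y)\,w_c(x,y)/\mu_c(x)$.
\end{definition}

Only finitely many $x$ matter, and the distributions $\sigma'(x)$ can be chosen independently. So it is equivalent to ask that $\sigma'$ maximise
\[ W_c(\sigma')=\sum_{x,y}\sigma'(x)(y)\,w_c(x,y). \]

Let $E:I\to I$ be an expression in agents and computations. It has only one context, since sliding reduces any context to a stochastic map $1\to1$. Unfold $\Gamma(\sigma)$ as in Proposition~\ref{lenses}, and run its forward half followed by its backward half. Let $e_i(\sigma)$ be the mean of the payoff that agent $i$ receives in this random process.

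\begin{corollary}\label{agents}
A profile $\sigma'$ is a best response to $\sigma$ in $E$ if and only if, for each agent $i$, the strategy $\sigma'_i$ maximises $e_i(-,\sigma_{-i})$.
\end{corollary}

\begin{proof}
Computations impose no condition. So by Theorem~\ref{formula}, $\sigma'$ is a best response exactly when each $\sigma'_i$ maximises $W_{c_i}$. Choose a cut at box $i$ and fill the hole with $\sigma_i'$. The payoff of agent $i$ is produced by the forward part of $\Gamma^-$, then $\sigma'_i$, then both parts of $\Gamma^+$. The backward part of $\Gamma^-$ runs afterwards and cannot alter its distribution. Thus $W_{c_i}(\sigma'_i)=e_i(\sigma'_i,\sigma_{-i})$.
\end{proof}

\subsection{Games in Bayesian form}

Take type sets $T_i$, action sets $A_i$, a prior $\pi\in D(\prod_iT_i)$ and utilities $U_i(t,a)$. The open game assigned to these data in \cite{bhz} draws $t$ from $\pi$, shows a copy of $t_i$ to agent $i$, collects the actions $a$, and returns $U_i(t,a)$ to agent $i$. Therefore
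\[ e_i(\sigma)=\sum_{t,a}\pi(t)\prod_j\sigma_j(t_j)(a_j)\,U_i(t,a). \]
This sum can be maximised over $\sigma_i$ one type $t_i$ at a time. By Corollary~\ref{agents}, the open game has the classical best-response relation, in which each type of positive probability maximises its conditional expected utility. Its fixed points are the Bayesian Nash equilibria.

\subsection{Extensive form}

The trees treated in \cite{bhz} begin with a move of Nature and continue in levels. Each level has one owner, one action set and an information partition of its nodes. The open game of a level copies the current node, shows its information set to an agent, and moves to the chosen successor. In the backward direction it passes on the payoff vector and gives the agent a copy of the owner's component.

The profiles of the composite are thus the behavioural profiles of the tree. Its unfolded diagram samples a play of the tree, so $e_j(\sigma)$ is the expected payoff of the owner of level $j$. By Corollary~\ref{agents}, $\sigma'$ is a best response to $\sigma$ exactly when each $\sigma'_j$ is optimal for the owner of level $j$ while all other levels follow $\sigma$.

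This is the usual best-response relation when each player owns one level. In general the extensive-form theorem of \cite{bhz} has to be read level by level, since joint deviations are not tested. For example, suppose one player chooses two bits in turn, earning $2$ for $11$, $1$ for $00$ and $0$ otherwise. Then always choosing $0$ is a fixed point, although it is not optimal. Agents who make several decisions are addressed in \cite{cybernetics}.

\section{Conclusion}

We end with two remarks on the scope of the argument.

\paragraph{The role of the coend.} Lemma~\ref{cut} is the step that soundness of string diagrams does not supply. Two lenses can agree on every filling of their hole and still be different \cite{combs}, and a best-response relation may distinguish them. The earliest cut gives equality in the coend itself, which is why Theorem~\ref{main} needs no assumption on the best-response relations.

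\paragraph{Other notions of equilibrium.} Theorems~\ref{formula} and~\ref{main} use no property of best response except that the verdicts of the components are combined by conjunction. The same proofs apply to equilibrium predicates, and to the verdicts valued in a commutative monoid that are considered in \cite{atkey}.

\begin{thebibliography}{99}

\bibitem{atkey} R. Atkey, B. Gavranovi\'c, N. Ghani, C. Kupke, J. Ledent and F. Nordvall Forsberg. Compositional game theory, compositionally. In \emph{Proceedings of ACT 2020}. arXiv:2101.12045.

\bibitem{bhz} J. Bolt, J. Hedges and P. Zahn. Bayesian open games. \emph{Compositionality}, 5(9), 2023. arXiv:1910.03656.

\bibitem{cybernetics} M. Capucci, B. Gavranovi\'c, J. Hedges and E. F. Rischel. Towards foundations of categorical cybernetics. In \emph{Proceedings of ACT 2021}. arXiv:2105.06332.

\bibitem{earnshaw} M. Earnshaw and M. Rom\'an. Context-free languages of string diagrams. arXiv:2404.10653, 2024.

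\bibitem{ghwz} N. Ghani, J. Hedges, V. Winschel and P. Zahn. Compositional game theory. In \emph{Proceedings of LICS 2018}. arXiv:1603.04641.

\bibitem{coherence} J. Hedges. Coherence for lenses and open games. arXiv:1704.02230, 2017.

\bibitem{semantics} J. Hedges. The game semantics of game theory. arXiv:1904.11287, 2019.

\bibitem{combs} J. Hefford and C. Comfort. Coend optics for quantum combs. In \emph{Proceedings of ACT 2022}. arXiv:2205.09027.

\bibitem{js} A. Joyal and R. Street. The geometry of tensor calculus, I. \emph{Advances in Mathematics}, 88(1):55--112, 1991.

\bibitem{maclane} S. Mac Lane. \emph{Categories for the Working Mathematician}. Second edition, Springer, 1998.

\bibitem{pastro} C. Pastro and R. Street. Doubles for monoidal categories. \emph{Theory and Applications of Categories}, 21:61--75, 2008.

\bibitem{riley} M. Riley. Categories of optics. arXiv:1809.00738, 2018.

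\bibitem{roman} M. Rom\'an. Open diagrams via coend calculus. arXiv:2004.04526, 2020.

\bibitem{selinger} P. Selinger. A survey of graphical languages for monoidal categories. In \emph{New Structures for Physics}, Springer, 2011. arXiv:0908.3347.

\end{thebibliography}

\end{document}
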